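\documentclass[11pt, reqno]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\capa}{\operatorname{cap}_Q}

\begin{document}
\title[Green functions by integration by parts]
{Green functions in metric measure spaces by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Bonk, Capogna and Zhou on Green functions for the Cheeger $Q$-Laplacian in complete Ahlfors $Q$-regular spaces with a $Q$-Poincar\'e inequality: uniqueness in relatively compact domains, and existence, logarithmic growth and uniqueness in the global case. All of these follow from one oscillation bound on annuli by integration by parts. The proof uses no Loewner estimate, no Clarkson inequality and no comparison principle.
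\end{abstract}

\maketitle

\section{Introduction}

A suitable multiple of $\log(1/|x|)$ solves the equation
$$-\operatorname{div}(|\nabla u|^{n-2}\nabla u)=\delta_0$$
in $\R^n$. By work of Kichenassamy and V\'eron \cite{KV}, it is the only global Green function of the $n$-Laplacian with pole at the origin, up to an additive constant. Uniqueness theorems in this conformal case were later obtained on Riemannian manifolds \cite{Hol} and on Carnot groups \cite{BHT}. Bonk, Capogna and Zhou \cite{BCZ} carried the theory over to metric measure spaces. Our aim is to give a simpler proof of their results.

Throughout, $Q>1$ and $(X,d,\mu)$ is a complete Ahlfors $Q$-regular space that supports a $Q$-Poincar\'e inequality. We fix a measurable differentiable structure in the sense of Cheeger \cite{Che}, with differential $D$. A continuous function $u\in N^{1,Q}_{\loc}(U)$ is \emph{$Q$-harmonic} in an open set $U$ if
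\begin{equation}\label{pde}
\int_U |Du|^{Q-2}Du\cdot D\phi\,d\mu=0
\end{equation}
for every $\phi\in N^{1,Q}(X)$ with compact support in $U$. A Green function is a $Q$-harmonic function with one pole, normalized by the capacities of its level sets; see Definition~\ref{def:green}.

The first theorem concerns bounded domains.

\begin{thm}\label{thm:bounded}
Let $\Om\subset X$ be a relatively compact domain and $x_0\in\Om$. Any two Green functions on $\Om$ with pole $x_0$ are equal.
\end{thm}

This contains \cite[Theorem 1.1(ii)]{BCZ}, where $\partial\Om$ is regular and the two functions are assumed to agree at a point. Both assumptions were removed by Bj\"orn, Bj\"orn, Eriksson-Bique and Zhou \cite[Theorem 1.1]{BBEZ}. Existence in bounded domains is an earlier theorem of Bj\"orn, Bj\"orn and Lehrb\"ack \cite{BBL}: in a complete doubling space with a $p$-Poincar\'e inequality, $p>1$, a bounded domain whose complement has positive Sobolev $p$-capacity has a $p$-harmonic Green function for each pole. That theorem is quoted in \cite{BCZ} as Theorem 1.1(i); we neither use nor reprove it.

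The main result is the global theorem \cite[Theorem 1.2]{BCZ}.

\begin{thm}\label{thm:global}
Suppose that $X$ is unbounded, and let $x_0\in X$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item The space $X$ is $Q$-parabolic, and there is a global Green function with pole $x_0$.
\item There is $C\ge1$, depending only on the structure constants, such that every global Green function $u$ with pole $x_0$ satisfies
\begin{equation}\label{growth}
C^{-1}\log\frac Rr-C\le u(x)-u(y)\le C\log\frac Rr+C
\end{equation}
whenever $0<r=d(x,x_0)\le R=d(y,x_0)$.
\item Any two global Green functions with pole $x_0$ differ by a constant. In particular, they are equal if they agree at one point of $X\setminus\{x_0\}$.
\end{enumerate}
\end{thm}

On Carnot groups, existence is due to Heinonen and Holopainen \cite{HH}, and uniqueness to Balogh, Holopainen and Tyson \cite{BHT}.

\begin{rem}
Fix one of the two points in \eqref{growth} at distance $1$ from $x_0$, and let $C$ depend also on the value of $u$ there. For $r=d(x,x_0)\le 1$ we obtain
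$$C^{-1}\log(1/r)-C\le u(x)\le C\log(1/r)+C,$$
which is the form stated in \cite{BCZ}. For $r\ge1$ we obtain the same bounds with the coefficients $C^{-1}$ and $C$ interchanged. The interchange is not displayed in \cite{BCZ}, but it is necessary, since the logarithm is then negative.
\end{rem}

The proof of (iii) in \cite{BCZ} has five steps. Loewner and capacity estimates show that $u-v$ is bounded. Clarkson's inequalities control its energy. A second Loewner argument, applied to components of level sets, produces limits of $u-v$ at $x_0$ and at infinity. A capacity comparison shows that these limits agree, and the comparison principle finishes the proof.

We avoid these steps by using the equation. A Green function has flux $1$ around its pole, and bounded oscillation and energy on every dyadic annulus. Test the difference of the equations for $u$ and $v$ with $u-v$ times a cutoff. This expresses the integral of the nonnegative function
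$$(|Du|^{Q-2}Du-|Dv|^{Q-2}Dv)\cdot(Du-Dv)$$
through two boundary terms. Since the two fluxes cancel, these terms involve only the oscillation of $u-v$ on a single annulus. They are therefore bounded, so the integral is finite. Its finiteness forces the boundary terms to tend to zero, so the integral vanishes. This proves Theorem~\ref{thm:bounded} and Theorem~\ref{thm:global}(iii) together. The same integration by parts, applied to $u$ alone, gives both inequalities in \eqref{growth}. From regularity theory we need only the interior supremum and H\"older estimates.

Several ingredients have precedents. The closest to our uniqueness argument is the recent work of Garofalo \cite{Gar} on the range $1<p<Q$ in Carnot groups. He shows that a monotonicity integral attached to $u/v$ is finite, hence small on small annuli, and concludes by dilation, compactness and comparison. Our finiteness step is the additive counterpart of his, and the cancellation of fluxes replaces his concluding argument. Testing with a cut-off difference of solutions also gives uniqueness of renormalized solutions with bounded difference \cite{DMOP}, and comparison principles on parabolic manifolds \cite{HPV}. The oscillation bound is proved in \cite{BCZ} by the Loewner estimate, and in \cite[Section 3]{BBEZ} without it. We derive it by the truncation method familiar from equations with measure data \cite{BBG}. The approximation of a global Green function by potentials of rings is taken from \cite{BCZ}. Unlike the bounded-domain arguments of \cite{BCZ,BBEZ}, ours does not cover minimizers of the upper gradient energy.

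The annulus estimates also give \cite[Theorem 1.3]{BCZ}, with the constant identified.

\begin{thm}\label{thm:fund}
Let $u$ be a Green function with pole $x_0$ on $\Om$, where $\Om$ is a relatively compact domain or an unbounded space $X$. Then
$$\int |Du|^{Q-2}Du\cdot D\phi\,d\mu=\phi(x_0)$$
for every Lipschitz function $\phi$ that vanishes outside a bounded subset of $\Om$.
\end{thm}

Results of this kind go back to Serrin \cite{Ser}; see also \cite[Theorem 13.3]{BBL}.

Section 2 collects the standard facts that we use. Section 3 defines Green functions and proves the estimates on annuli. Theorems~\ref{thm:bounded} and~\ref{thm:global} are proved in Section 4, and Theorem~\ref{thm:fund} in Section 5.

\section{Preliminaries}

Our assumptions mean that $\mu(B(x,r))$ is comparable to $r^Q$ for $0<r\le\diam X$, and that for some $\lambda\ge1$
$$\frac1{\mu(B)}\int_B|f-f_B|\le C\diam(B)\Big(\frac1{\mu(\lambda B)}\int_{\lambda B}g^Q\Big)^{1/Q}$$
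for all balls $B$, functions $f$, and upper gradients $g$ of $f$. Here $f_B$ is the mean of $f$ on $B$. Such a space is connected, and its closed bounded subsets are compact.

Integrals are taken with respect to $\mu$, and over $X$ unless indicated otherwise. The letter $C$ denotes constants that depend only on the \emph{structure constants}: $Q$, the constants above, and the constant comparing $|Df|$ with the minimal weak upper gradient of $f$. We put $Q'=Q/(Q-1)$, fix $x_0\in X$, and write
$$|x|=d(x,x_0),\quad X^*=X\setminus\{x_0\},\quad B_r=B(x_0,r),\quad A_r=B_{2r}\setminus B_r.$$

\subsection{Newtonian spaces and differentiable structures}
For the following facts see \cite{Che,Sha,BB}. The Newtonian space $N^{1,Q}(X)$ is a reflexive Banach space with norm $\|f\|_Q+\|Df\|_Q$. Its elements are determined up to sets of capacity zero. If $U$ is open, every element that vanishes outside $U$ is a limit of elements with compact support in $U$.

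The differential $Df$ takes values in finite-dimensional inner product spaces. It is linear in $f$, obeys the product rule, and vanishes a.e.\ on each level set of $f$. If $f$ is $L$-Lipschitz, then $|Df|\le CL$. For $a<b$, the truncation
$$T_{a,b}f=\max\{a,\min\{f,b\}\}$$
has differential $\chi_{\{a<f<b\}}Df$. By Ahlfors regularity, the Poincar\'e inequality implies that
\begin{equation}\label{PI}
\frac1{\mu(B)}\int_B|f-f_B|\le C\|Df\|_Q
\end{equation}
for every ball $B$ and every $f\in N^{1,Q}_{\loc}(X)$.

\subsection{$Q$-harmonic functions}
Solutions of \eqref{pde} are quasiminimizers of the $Q$-energy. Hence they have continuous representatives and satisfy the following interior estimates; see \cite[Sections 4 and 5]{KS} and \cite[Chapter 8]{BB}. (The stronger Poincar\'e inequality assumed in \cite{KS} holds by \cite{KZ}.)

\begin{prop}\label{prop:reg}
Let $f$ be $Q$-harmonic in $B=B(x,s)$, where $s\le\frac1{10}\diam X$. For every $q>0$ and $y\in B$,
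\begin{align}
|f(x)|&\le C_q\Big(\frac1{\mu(B)}\int_B|f|^q\Big)^{1/q},\label{sup}\\
|f(x)-f(y)|&\le C\Big(\frac{d(x,y)}s\Big)^\gamma\sup_B|f|.\label{holder}
\end{align}
The constants $\gamma>0$ and $C_q$ depend only on the structure constants and, for $C_q$, on $q$.
\end{prop}

For vectors $\xi,\zeta$ in an inner product space, let
$$J(\xi)=|\xi|^{Q-2}\xi,\qquad H(\xi,\zeta)=(J(\xi)-J(\zeta))\cdot(\xi-\zeta).$$
Since $|\xi|^Q$ is strictly convex, $H(\xi,\zeta)>0$ for $\xi\ne\zeta$.

\begin{lem}\label{lem:mono}
For every $\eps>0$ there is $C_\eps=C(\eps,Q)$ such that
$$|\xi-\zeta|^Q+|J(\xi)-J(\zeta)|^{Q'}\le\eps(|\xi|^Q+|\zeta|^Q)+C_\eps H(\xi,\zeta).$$
\end{lem}

\begin{proof}
We may assume that $\xi,\zeta\in\R^2$ and, by homogeneity, that $|\xi|^Q+|\zeta|^Q=1$. The pairs for which the left side is at least $\eps$ form a compact set. On this set the left side is bounded, while $H$ is continuous and positive.
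\end{proof}

\subsection{Relative $Q$-capacity and cutoff functions}
For $E\subset U$, the capacity $\capa(E,U)$ is the infimum of $\int|D\phi|^Q$ over all $\phi\in N^{1,Q}(X)$ with $\phi=1$ on $E$ and $\phi=0$ outside $U$. If $U$ is bounded and there is a competitor, then the infimum is attained. Indeed, one can truncate a minimizing sequence to $[0,1]$ and use reflexivity and convexity. The space is \emph{$Q$-parabolic} if $\capa(B,X)=0$ for every ball $B$.

Define $\eta_r(x)=T_{0,1}(2-|x|/r)$. This function equals $1$ on $B_r$ and $0$ outside $B_{2r}$. Its differential vanishes a.e.\ outside $A_r$, and $\|D\eta_r\|_Q\le C$. The annuli $A_{2^kr}$ are disjoint, so
\begin{equation}\label{theta}
\theta_{r,N}=\frac1N\sum_{k=0}^{N-1}\eta_{2^kr}\quad\text{satisfies}\quad\int|D\theta_{r,N}|^Q\le CN^{1-Q}.
\end{equation}
Moreover, $\theta_{r,N}=1$ on $B_r$ and $\theta_{r,N}=0$ outside $B_{2^Nr}$. Letting $N\to\infty$ with $r$ fixed shows that $X$ is $Q$-parabolic. Taking $r=4^{-N}$ shows that $\capa(\{x_0\},U)=0$ for every neighborhood $U$ of $x_0$.

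We integrate by parts in the following form. Let $r\le R$, let $f$ be locally in $N^{1,Q}$, and let $F$ be a field locally in $L^{Q'}$. If $\int F\cdot D((\eta_R-\eta_r)f)=0$, then the product rule gives
\begin{equation}\label{parts}
\int(\eta_R-\eta_r)\,F\cdot Df=\int f\,F\cdot D\eta_r-\int f\,F\cdot D\eta_R.
\end{equation}
The terms on the right are estimated by H\"older's inequality:
\begin{equation}\label{bdry}
\Big|\int f\,F\cdot D\eta_r\Big|\le C\,\|F\|_{L^{Q'}(A_r)}\sup_{A_r}|f|.
\end{equation}

\section{Green functions and estimates on annuli}

We treat two cases together. In the \emph{bounded case}, $\Om$ is a relatively compact domain containing $x_0$. In the \emph{global case}, $X$ is unbounded and $\Om=X$.

\begin{defn}\label{def:green}
A function $u\in N^{1,Q}_{\loc}(X^*)$ is a \emph{singular function} on $\Om$ with pole $x_0$ if
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
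\item $u$ is $Q$-harmonic in $\Om\setminus\{x_0\}$;
\item $u(x)\to+\infty$ as $x\to x_0$;
\item $u=0$ outside $\Om$ in the bounded case, and $u(x)\to-\infty$ as $|x|\to\infty$ in the global case.
\end{enumerate}
We set $u(x_0)=+\infty$. We call $u$ a \emph{Green function} if, in addition,
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*,start=4]
\item $\capa(\{u\ge b\},\{u>a\})=(b-a)^{1-Q}$ for all real $a<b$, where $a\ge0$ in the bounded case.
\end{enumerate}
\end{defn}

These are the definitions of \cite{BCZ}. In the bounded case, the limit at the pole is prescribed there as $\capa(\{x_0\},\Om)^{1/(1-Q)}$, which is $+\infty$ by \eqref{theta}. For the interpretation of the boundary values, see Remark~\ref{rem:bv}.

\subsection{Flux}
By a \emph{test function} we mean a function $\phi\in N^{1,Q}(X)$ that is constant near $x_0$ and vanishes outside a bounded subset of $\Om$.

\begin{lem}\label{lem:flux}
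For every singular function $u$ there is a number $K$, its \emph{flux}, such that
\begin{equation}\label{flux}
\int J(Du)\cdot D\phi=K\phi(x_0)
\end{equation}
for all test functions $\phi$. The function $u$ is a Green function if and only if $K=1$. In that case $\int_{\{a<u<b\}}|Du|^Q\le b-a$ for all real $a<b$.
\end{lem}

\begin{proof}
The left side of \eqref{flux} is linear in $\phi$. By \eqref{pde} and density, it vanishes when $\phi(x_0)=0$. Hence it is a multiple of $\phi(x_0)$.

Let $a<b$ be as in (iv). The test function $T_{a,b}u-a$ gives
\begin{equation}\label{level}
\int_{\{a<u<b\}}|Du|^Q=K(b-a).
\end{equation}
In particular, $K\ge0$. Any competitor $\phi$ for the capacity in (iv) is a test function with $\phi(x_0)=1$, and $D\phi=0$ a.e.\ outside $\{a<u<b\}$. So \eqref{flux}, \eqref{level} and H\"older's inequality give
$$K\le(K(b-a))^{1/Q'}\|D\phi\|_Q,\qquad\text{hence}\qquad\int|D\phi|^Q\ge K(b-a)^{1-Q}.$$
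Equality holds for $\phi=(T_{a,b}u-a)/(b-a)$. The capacity therefore equals $K(b-a)^{1-Q}$, and (iv) means that $K=1$.

The last assertion follows from \eqref{level}, except when $a<0$ in the bounded case. There we test with $T_{a,b}u-T_{a,b}(0)$, whose value at $x_0$ is at most $b-a$.
\end{proof}

\begin{rem}\label{rem:bv}
In the bounded case, our definition imposes zero boundary values in the Sobolev sense. For a regular domain one may instead require that $u\ge0$ and that $u\to0$ at $\partial\Om$, with no Sobolev condition across $\partial\Om$. Such Green functions are covered too. For $0<a<b$, the proof above needs only test functions with compact support in $\Om$, and it gives \eqref{level} with $K=1$. Hence $(u-a)_+$, extended by zero, is Cauchy in $N^{1,Q}_{\loc}(X^*)$ as $a\downarrow0$. Its limit is $u$.
\end{rem}

\subsection{Estimates on annuli}
We need estimates both for Green functions and for the potentials that approximate them. The next definition lists the properties they share.

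\begin{defn}\label{def:norm}
Let $G=\{\rho<|x|<\sigma\}$, where $0\le\rho<\sigma\le\frac13\diam X$; we allow $\sigma=\infty$ if $X$ is unbounded. A radius $r$ is \emph{admissible} if $2\rho<r<\sigma/3$. A function $u\in N^{1,Q}_{\loc}(X^*)$ is \emph{normalized on $G$} if it is $Q$-harmonic in $G$ and
\begin{enumerate}[label=\textup{(N\arabic*)},leftmargin=*]
\item $T_{a,b}u\in N^{1,Q}_{\loc}(X)$ and $\int_{\{a<u<b\}}|Du|^Q\le b-a$ for all real $a<b$;
\item $\int J(Du)\cdot D\eta_r=1$ for all admissible $r$.
\end{enumerate}
\end{defn}

Adding a constant preserves these properties. By Lemma~\ref{lem:flux}, a Green function is normalized with $\rho=0$. We can take $\sigma=\infty$ in the global case, and any sufficiently small $\sigma$ in the bounded case.

\begin{lem}\label{lem:annuli}
If $u$ is normalized on $G$ and $r$ is admissible, then
$$\osc_{A_r}u\le C\qquad\text{and}\qquad C^{-1}\le\int_{A_r}|Du|^Q\le C.$$
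\end{lem}

\begin{proof}
Let $B=B_{3r}$, and let $k$ be a median of $u$ on $B$. Thus each of the sets $\{u\le k\}$ and $\{u\ge k\}$ contains at least half of $B$ in measure. For $t>0$, the function $w=T_{k,k+t}u-k\ge0$ vanishes on the first set. By \eqref{PI} and (N1),
$$t\,\frac{\mu(B\cap\{u\ge k+t\})}{\mu(B)}\le w_B\le\frac2{\mu(B)}\int_B|w-w_B|\le Ct^{1/Q}.$$
The same argument applies to $k-T_{k-t,k}u$. With $q=(Q-1)/(2Q)$, it follows that $\mu(B\cap\{|u-k|\ge t\})\le Ct^{-2q}\mu(B)$. Therefore
$$\frac1{\mu(B)}\int_B|u-k|^q\le1+C\int_1^\infty t^{q-1}t^{-2q}\,dt\le C.$$
If $x\in A_r$, the ball $B(x,r/2)$ lies in $B\cap G$ and has measure at least $\mu(B)/C$. Applying \eqref{sup} to $u-k$ on this ball gives $|u(x)-k|\le C$.

This bounds the oscillation, and the upper energy bound then follows from (N1). The lower bound follows from (N2) and \eqref{bdry}, which give $1\le C\|Du\|_{L^Q(A_r)}^{Q-1}$.
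\end{proof}

\begin{lem}\label{lem:growth}
If $u$ is normalized on $G$ and the radii $r=|x|\le R=|y|$ are admissible, then \eqref{growth} holds.
\end{lem}

\begin{proof}
By (N2), \eqref{bdry} and Lemma~\ref{lem:annuli},
$$\Big|\int u\,J(Du)\cdot D\eta_r-u(x)\Big|=\Big|\int(u-u(x))\,J(Du)\cdot D\eta_r\Big|\le C,$$
and likewise for $R$ and $y$. The function $(\eta_R-\eta_r)u$ has compact support in $G$. So \eqref{parts} applies with $F=J(Du)$ and $f=u$, and gives
$$\Big|u(x)-u(y)-\int(\eta_R-\eta_r)|Du|^Q\Big|\le C.$$
Let $N=\lfloor\log_2(R/r)\rfloor$. The function $\eta_R-\eta_r$ takes values in $[0,1]$. It equals $1$ on $A_{2^kr}$ for $1\le k\le N-1$, and it vanishes outside $A_r\cup A_{2r}\cup\dots\cup A_{2^Nr}\cup A_R$. By Lemma~\ref{lem:annuli}, the last integral lies between $(N-1)/C$ and $C(N+2)$.
\end{proof}

\section{Existence and uniqueness}

We have seen in \eqref{theta} that $X$ is $Q$-parabolic. Theorem~\ref{thm:global}(ii) is Lemma~\ref{lem:growth} with $G=X^*$. It remains to prove global existence and the two uniqueness statements.

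\subsection{Existence}

\begin{proof}[Proof of Theorem~\ref{thm:global}\textup{(i)}]
For $j\ge4$, let $E_j=\{|x|\le1/j\}$ and $G_j=B_j\setminus E_j$. Let $w_j$ be a minimizer for $c_j=\capa(E_j,B_j)$. It takes each of the values $0$ and $1$ on a set of positive measure, so $c_j>0$ by \eqref{PI}.

Suppose that $\phi\in N^{1,Q}(X)$ is constant on $E_j$ and vanishes outside $B_j$. Then $w_j+t(\phi-\phi(x_0)w_j)$ is a competitor for every $t\in\R$. Differentiating its energy at $t=0$ shows that $u_j=c_j^{1/(1-Q)}w_j$ satisfies
$$\int J(Du_j)\cdot D\phi=\phi(x_0).$$
In particular, a representative of $u_j$ is $Q$-harmonic in $G_j$. The choices $\phi=T_{a,b}u_j-T_{a,b}(0)$ and $\phi=\eta_r$ give (N1) and (N2). Thus $u_j$ is normalized on $G_j$.

Fix $y_0$ with $|y_0|=1$, and put $v_j=u_j-u_j(y_0)$. On each compact subset of $X^*$, the functions $v_j$ with $j$ large are uniformly bounded by Lemma~\ref{lem:growth}, and hence equicontinuous by \eqref{holder}. After passing to a subsequence, $v_j$ converges locally uniformly in $X^*$ to a function $u$. The limit satisfies \eqref{growth}, so it tends to $+\infty$ at $x_0$ and to $-\infty$ at infinity.

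To pass to the limit in the equation, fix $r<R$ and take $i,j$ large. We use \eqref{parts} and \eqref{bdry} with $F=J(Dv_i)-J(Dv_j)$ and $f=v_i-v_j$. By Lemma~\ref{lem:annuli},
$$\int(\eta_R-\eta_r)H(Dv_i,Dv_j)\le C\sup_{A_r\cup A_R}|v_i-v_j|\longrightarrow0\qquad(i,j\to\infty).$$
The integrals $\int(\eta_R-\eta_r)|Dv_j|^Q$ are bounded in $j$, again by Lemma~\ref{lem:annuli}. Lemma~\ref{lem:mono} now shows that $Dv_j$ is Cauchy in $L^Q_{\loc}(X^*)$ and that $J(Dv_j)$ is Cauchy in $L^{Q'}_{\loc}(X^*)$. Hence $u\in N^{1,Q}_{\loc}(X^*)$, and these sequences converge to $Du$ and $J(Du)$. So \eqref{pde} and (N2) hold for $u$. Thus $u$ is a singular function with flux $1$, and it is a Green function by Lemma~\ref{lem:flux}.
\end{proof}

\subsection{Uniqueness}

\begin{proof}[Proof of Theorem~\ref{thm:bounded} and Theorem~\ref{thm:global}\textup{(iii)}]
Let $u$ and $v$ be Green functions on $\Om$ with pole $x_0$. Set
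$$h=u-v,\qquad F=J(Du)-J(Dv),\qquad I(r)=\int h\,F\cdot D\eta_r.$$
By Lemma~\ref{lem:flux}, $\int F\cdot D\phi=0$ for every test function $\phi$. Taking $\phi=(\eta_R-\eta_r)h$, we obtain from \eqref{parts} that
\begin{equation}\label{key}
\int(\eta_R-\eta_r)H(Du,Dv)=I(r)-I(R),\qquad 0<r<R.
\end{equation}
If $r$ is admissible, we can also take $\phi=\eta_r$. This shows that $I(r)$ does not change when a constant is subtracted from $h$. Since $\osc_{A_r}h\le C$, inequality \eqref{bdry} and Lemma~\ref{lem:annuli} give
\begin{equation}\label{Ibound}
|I(r)|\le C\|F\|_{L^{Q'}(A_r)}\le C.
\end{equation}
In the global case every radius is admissible. In the bounded case all small radii are admissible, and $I(r)=0$ for large $r$ because $h=0$ outside $\Om$.

Let $r\downarrow0$ and $R\uparrow\infty$ in \eqref{key}. By \eqref{Ibound} and monotone convergence, $\int H(Du,Dv)<\infty$. Consequently $\int_{A_r}H(Du,Dv)\to0$ as $r\to0$ and as $r\to\infty$. For admissible $r$ and every $\eps>0$, Lemmas~\ref{lem:mono} and~\ref{lem:annuli} give
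$$\int_{A_r}|F|^{Q'}\le C\eps+C_\eps\int_{A_r}H(Du,Dv).$$
So the first inequality in \eqref{Ibound} shows that $I(r)\to0$, both as $r\to0$ and as $r\to\infty$. Returning to \eqref{key}, we find that $\int H(Du,Dv)=0$. Hence $Dh=0$ a.e.

To see that $h$ is constant, let $g=T_{-M,M}h$ with $M>0$, and put $g_N=(1-\theta_{4^{-N},N})g$. Then $g_N\in N^{1,Q}_{\loc}(X)$ and $g_N\to g$ boundedly on $X^*$. Moreover, $\|Dg_N\|_Q\to0$ by \eqref{theta}. Inequality \eqref{PI} shows that $g$ is a.e.\ constant on every ball. As $M$ is arbitrary, $h$ equals a constant $c$ a.e., and by continuity $h=c$ on $\Om\setminus\{x_0\}$. This proves Theorem~\ref{thm:global}(iii).

In the bounded case, set $h(x_0)=c$. Then $h$ is itself a test function, and \eqref{flux} gives $c=\int J(Du)\cdot Dh=0$. This proves Theorem~\ref{thm:bounded}.
\end{proof}

\section{Proof of Theorem \ref{thm:fund}}

For small $r$, H\"older's inequality and Lemma~\ref{lem:annuli} give $\int_{A_r}|Du|^{Q-1}\le C\mu(A_r)^{1/Q}\le Cr$. Summing over dyadic annuli, we get $\int_{B_{2r}}|Du|^{Q-1}\le Cr$.

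Let $\phi$ be $L$-Lipschitz, and put $\psi=\eta_r(\phi-\phi(x_0))$. Then $|D\psi|\le CL\chi_{B_{2r}}$, and for small $r$ the difference $\phi-\psi$ is a test function with value $\phi(x_0)$ at $x_0$. By Lemma~\ref{lem:flux},
$$\Big|\int J(Du)\cdot D\phi-\phi(x_0)\Big|=\Big|\int J(Du)\cdot D\psi\Big|\le CLr.$$
Letting $r\to0$ completes the proof. \qed

\end{document}
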